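# Distributed iterated dominance: an exact characterization with mixed strategies and forwarding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players know their own preferences and communicate truthfully within groups. We determine exactly which strategies they can eliminate, for every monotone notion of rationality, including dominance by mixed strategies, and with forwarding of messages allowed. The characterization of Witzel, Apt and Zvesper turns out to be false in general, and we identify the communication structures on which it holds. Deciding elimination is polynomial for direct messages, PSPACE-complete with forwarding, and EXPTIME-complete after one announcement of eliminations. Both hardness results hold for three players.

## 1. Previous work and new results

Witzel, Apt and Zvesper [1] consider finite games in which players may announce their own preferences to groups from a hypergraph $H$. They define an elimination procedure with outcome $\mathcal G(H,M)$ after a set $M$ of messages. They also define an epistemic formula $\mathrm{dom}^\infty(s)$, saying that the owner of $s$ knows it to be iteratively dominated. Their main theorem asserts
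$$\mathcal G(H,M)_i=\{s\in S_i:\mathrm{dom}^\infty(s)\text{ is false}\}.\tag{W}$$
It concerns only dominance by pure strategies. The authors call the extension to mixed strategies "not obvious", and list forwarding and announcements of eliminations as further problems. I use the definitions in their arXiv version.

I know of no later strengthening or correction of (W). Knowledge under forwarding has been studied without games in [2, 3]. Network rationalizability [4] concerns observation of strategies when payoffs are commonly known. Ordinary iterated strict dominance is computable in polynomial time; see [5].

The new results are as follows.

1. **An exact procedure (Theorem 1).** One finite recursion computes the outcome for every monotone rule, arbitrary assertions about individual players' types, and arbitrary quotation of earlier messages.

2. **Mixed strategies (Theorem 3).** The recursion characterizes $\mathrm{dom}^\infty$ and its mixed-strategy version. Each elimination test is a linear program.

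3. **The exact scope of (W) (Theorem 4).** It holds for all games and messages on $H$ if and only if distinct members of $H$ share at most one player. It already fails in a $2\times2\times2$ game.

4. **Complexity (Theorems 5 and 6).** For games given by payoff tables, deciding elimination has the following complexity.

| Communication | Dominance | Complexity |
|---|---|---|
| Own preferences | pure or mixed | in P |
| With forwarding, two players | pure or mixed | in P |
| With forwarding | pure or mixed | PSPACE-complete, even for three players |
| Own preferences, then one announcement of eliminations | pure | EXPTIME-complete, even for three players |

Forwarding here includes the original message, as in [3]. I do not treat the variant in [2] where recipients must guess the route a fact has taken.

## 2. The model

There is a finite set $N$ of at least two players. Their strategy sets $S_i$ are finite and nonempty, and are regarded as disjoint. Write $S=\prod_iS_i$. For any family of sets $(Z_j)$, write $Z_{-i}=\prod_{j\ne i}Z_j$.

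**Types and rules.** Player $i$ has a nonempty set $\Theta_i$ of types. A *monotone rule* assigns a nonempty set $\rho_i(\theta_i,Y)\subseteq S_i$ to each type $\theta_i$ and nonempty $Y\subseteq S_{-i}$, and is increasing in $Y$. This set contains the acceptable strategies when the opponents' profile is known to lie in $Y$.

**Messages.** Fix a set of possible messages. A message $\mu$ has an audience $A(\mu)\subseteq N$. It asserts, for each $j$, that $\theta_j$ belongs to a set $\Theta_j(\mu)\subseteq\Theta_j$. It may also quote other messages.

A *history* is a finite set $M$ of messages that contains everything its members quote, and for which all the sets
$$\Theta_j(M)=\Theta_j\cap\bigcap_{\mu\in M}\Theta_j(\mu)$$
are nonempty. A *state* is a pair $\omega=(\theta,M)$ with $\theta_j\in\Theta_j(M)$ for all $j$. Write $\omega\sim_i\omega'$ if player $i$ has the same type and receives the same messages in both states.

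Let $M|i$ be the smallest history containing the messages that $i$ receives in $M$. It is contained in $M$, it is increasing in $M$, and $i$ receives the same messages in it as in $M$. For a word $w$ of players, $M|w$ is obtained by applying these operations from left to right.

**The outcome.** Put $R_i^0(\omega)=S_i$ and
$$Y_i^\ell(\omega)=\bigcup_{\omega'\sim_i\omega}R_{-i}^\ell(\omega'),\qquad R_i^{\ell+1}(\omega)=\rho_i\big(\theta_i,Y_i^\ell(\omega)\big).\tag{1}$$
These sets decrease with $\ell$. Omitting the superscript denotes the limit. This is the usual belief-free form of iterated elimination under incomplete information; compare [6, 7].

**Four standard models.** Let $D_j=S_j$ in the *pure* case. In the *mixed* case let $D_j=\Delta(S_j)$, the set of mixed strategies. An *atom* of $j$ is a statement $\sigma\succ_y\tau$ with $\sigma,\tau\in D_j$ and $y\in S_{-j}$. A payoff function $u:S\to\mathbb R$ satisfies it if $u(\sigma,y)>u(\tau,y)$. There are two choices of types.

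- In a *payoff model*, the types are all payoff functions.
- In a *valuation model*, a type is the set of atoms satisfied by all members of some nonempty set of payoff functions.

Every strict partial order is the intersection of its linear extensions. So a pure valuation is exactly a strict partial order $\succ_y$ for each $y$, as in [1].

In all four models, $\rho_j(\theta_j,Y)$ consists of those $s$ for which no $\sigma\in D_j$ satisfies $\sigma\succ_y s$ for all $y\in Y$. There are two kinds of messages, each with a sender $j$ and an audience $B$, where $j\in B\in H$.

- A *direct message* $(j,B,p)$ asserts an atom $p$ of $j$.
- A *forward* $(j,B,\mu)$ quotes a message $\mu$ with $j\in A(\mu)$, and asserts nothing further.

Let $K_i\varphi$ mean that $\varphi$ holds in all $\sim_i$-equivalent states. For $s\in S_i$, let $\mathrm{dom}^0(s)$ be false, and put
$$\mathrm{dom}^{\ell+1}(s)=K_i\bigvee_{\sigma\in D_i}\ \bigwedge_{y\in S_{-i}}\Big(\sigma\succ_y s\ \vee\ \bigvee_{j\ne i}\mathrm{dom}^\ell(y_j)\Big).$$
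As in [1], $\mathrm{dom}^\infty$ means $\mathrm{dom}^\ell$ with $\ell=\sum_i|S_i|$. The *original model* of [1] is the pure valuation model with direct messages only.

## 3. The exact procedure

Define
$$\Phi_j(M,Y)=\bigcup_{\theta_j\in\Theta_j(M)}\rho_j(\theta_j,Y).$$
The procedure is
$$X_j^0(M)=S_j,\qquad X_j^{\ell+1}(M)=\Phi_j\big(M,\ X_{-j}^\ell(M|j)\big).\tag{2}$$
Unlike (1), it refers only to subsets of the given history. By induction, $X_j^\ell(M)$ is nonempty and decreases as either $\ell$ or $M$ grows. Put $L=\sum_i(|S_i|-1)$.

**Theorem 1.** For every monotone rule and every state $\omega=(\theta,M)$:

(a) $Y_i^\ell(\omega)=X_{-i}^\ell(M|i)$ for all $i$ and $\ell$.

(b) $X^\ell(M)$ and $R^\ell(\omega)$ are constant for $\ell\ge L$.

Consequently
$$R_i(\omega)=\rho_i\big(\theta_i,\ X_{-i}(M|i)\big).$$

*Proof.* (a) The case $\ell=0$ is immediate. Suppose the claim holds for $\ell$ at all states. Then
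$$R_j^{\ell+1}(\theta',M')=\rho_j\big(\theta'_j,X_{-j}^\ell(M'|j)\big)\subseteq X_j^{\ell+1}(M').\tag{3}$$
If $(\theta',M')\sim_i\omega$, then $M'\supseteq M|i$, so $X_j^{\ell+1}(M')\subseteq X_j^{\ell+1}(M|i)$. This proves $Y_i^{\ell+1}(\omega)\subseteq X_{-i}^{\ell+1}(M|i)$.

Conversely, let $M'=M|i$ and $y\in X_{-i}^{\ell+1}(M')$. For each $j\ne i$, choose $\theta'_j\in\Theta_j(M')$ with $y_j\in\rho_j(\theta'_j,X_{-j}^\ell(M'|j))$. Put $\theta'_i=\theta_i$. Then $(\theta',M')$ is a state that $i$ cannot distinguish from $\omega$. By (3), $y\in R_{-i}^{\ell+1}(\theta',M')$.

(b) Say that $s\in S_j$ *dies at time $t$ in $M$* if $s\in X_j^{t-1}(M)\setminus X_j^t(M)$. If this happens with $t\ge2$, then by (2) some strategy dies at time $t-1$ in $M|j$. Repeating, we obtain histories $M=M_t\supseteq\dots\supseteq M_1$ and strategies $s_t,\dots,s_1$, where $s_r$ dies at time $r$ in $M_r$.

These strategies are distinct. Indeed, for $r<r'$ we have $X^{r'-1}(M_{r'})\subseteq X^r(M_r)$ componentwise. The left side contains $s_{r'}$ and the right side omits $s_r$. All $t$ strategies are missing from $X^t(M)$, whose components are nonempty. Hence $t\le L$.

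Now let $s\in R_i^{t-1}(\omega)\setminus R_i^t(\omega)$. If $t\ge2$, then by (a) some strategy dies at time $t-1$ in $M|i$. So at least $t-1$ strategies are missing from $X^{t-1}(M|i)$, and by (3) they are missing from $R^{t-1}(\omega)$. Counting $s$, at least $t$ strategies are missing from $R^t(\omega)$, also when $t=1$. Again $t\le L$. ∎

**Common knowledge of rationality.** Call a set $\mathcal P$ of pairs $(\omega,s)$, with $s\in S$, *rational* if every pair in it satisfies, for each $i$,
$$s_i\in\rho_i\big(\theta_i,\{s'_{-i}:(\omega',s')\in\mathcal P,\ \omega'\sim_i\omega,\ s'_i=s_i\}\big).$$
By induction on $\ell$, every pair in a rational set has $s\in\prod_iR_i^\ell(\omega)$. By (b), the set of all pairs with $s\in\prod_iR_i(\omega)$ is rational. Thus $R$ is exactly what common knowledge of rationality permits.

For direct messages, (2) has a simpler form. Let $M_A$ be the set of messages in $M$ whose audience contains the group $A$.

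**Corollary 2.** In a standard model with direct messages, the sets $X(M_A)$ can be computed from larger groups to smaller ones as follows. Hold each outsider $k\notin A$ fixed at $Z_k=X_k(M_{A\cup\{k\}})$. Start each member $j\in A$ at $Z_j=S_j$. Repeatedly replace $Z_j$ by $\Phi_j(M_A,Z_{-j})$ for all members. The limit is $X(M_A)$, and
$$R_i(\theta,M)=\rho_i\Big(\theta_i,\prod_{j\ne i}X_j(M_{\{i,j\}})\Big).$$

*Proof.* We have $M_A|k=M_{A\cup\{k\}}$. Every message about $k$ is received by $k$, so (2) gives $X_k(M_A)=X_k(M_{A\cup\{k\}})$. For members $j$, we have $M_A|j=M_A$. Induction now shows that the $\ell$-th iterate lies between $X(M_A)$ and $X^\ell(M_A)$. Apply Theorem 1. ∎

## 4. Mixed strategies and the epistemic formula

In a standard model, let $U_j(M)$ be the nonempty set of payoff functions satisfying all atoms of $j$ asserted in $M$. For an atom $p$ of $j$, write $M\vdash p$ if every member of $U_j(M)$ satisfies $p$.

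**Theorem 3.**

(a) In all four standard models,
$$s\notin\Phi_j(M,Y)\iff\exists\sigma\in D_j\ \forall y\in Y:\ M\vdash\sigma\succ_y s.\tag{4}$$
For rational data this is decidable in polynomial time.

(b) In both valuation models, $\mathrm{dom}^\ell(s)$ holds at $\omega$ if and only if $s\notin R_i^\ell(\omega)$. Hence, for pure and for mixed dominance,
$$\{s\in S_i:\mathrm{dom}^\infty(s)\text{ is false at }(\theta,M)\}=\rho_i\big(\theta_i,X_{-i}(M|i)\big).$$

(c) If all atoms in $M$ compare pure strategies, $X(M)$ is the same in all four models.

In the payoff models, (4) exchanges two quantifiers: if $s$ is dominated under every payoff function consistent with $M$, then one strategy dominates it under all of them. The proof uses separation in the manner of Pearce [8]. Part (c) is related to Börgers's ordinal characterization of rationality [9].

*Proof.* We first show that exactly one of the following holds.

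(i) Some $u\in U_j(M)$ makes $s$ a best reply to the uniform distribution on $Y$.

(ii) Some $\sigma\in\Delta(S_j\setminus\{s\})$ satisfies $M\vdash\sigma\succ_y s$ for all $y\in Y$.

They are clearly incompatible. Each atom concerns one profile $y$, so $U_j(M)=\prod_yP_y$. Here each $P_y\subseteq\mathbb R^{S_j}$ is nonempty, open, convex and closed under positive scaling. If (i) fails, the convex cones
$$P=\sum_{y\in Y}P_y,\qquad C=\{v:v_s\ge v_t\text{ for all }t\}$$
are disjoint. Separation and scaling give $\lambda\ne0$ that is nonnegative on $P$ and nonpositive on $C$.

The cone $C$ contains all constant vectors, and the negative unit vectors $-e_t$ for $t\ne s$. Thus $\sum_t\lambda_t=0$ and $\lambda_t\ge0$ for $t\ne s$. After rescaling, $\lambda=\sigma-e_s$ with $\sigma\in\Delta(S_j\setminus\{s\})$. Letting all other summands tend to zero shows that $\lambda$ is nonnegative on each $P_y$ with $y\in Y$. Since $P_y$ is open, $\lambda$ is positive there. This is (ii).

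If all atoms in $M$ are pure, then $\sigma$ in (ii) can be replaced by any $t$ in its support. To see this, fix $y\in Y$. Let $D$ consist of $t$ and all strategies below $t$ in the transitive closure of the announced comparisons at $y$. Subtracting a positive constant from the coordinates in $D$ preserves membership in $P_y$. If $s\notin D$, a large constant would make $\sigma$ worse than $s$. Hence $s\in D$, and $M\vdash t\succ_y s$.

(a) In a payoff model, (i) implies $s\in\Phi_j(M,Y)$, while (ii) with $\sigma\in D_j$ implies the opposite. This gives (4).

In a valuation model, $\Theta_j(M)$ has the least element $\theta_j^M=\{p:M\vdash p\}$. Therefore $\Phi_j(M,Y)=\rho_j(\theta_j^M,Y)$, which is (4).

In all cases $s\in\Phi_j(M,Y)$ is equivalent to (i). This is a system of homogeneous linear inequalities in $u$. Replacing each "$>0$" by "$\ge1$" gives an equivalent linear program.

(b) Induct on $\ell$, the case $\ell=0$ being immediate. By the induction hypothesis, $\mathrm{dom}^{\ell+1}(s)$ holds at $\omega=(\theta,M)$ exactly when
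$$s\notin\rho_i(\theta_i,R_{-i}^\ell(\omega'))\quad\text{for all }\omega'\sim_i\omega.$$
Let $\omega^*$ have history $M|i$, type $\theta_i$ for $i$, and type $\theta_j^{M|i}$ for each $j\ne i$. Then $\omega^*\sim_i\omega$. By (3) and Theorem 1,
$$R_{-i}^\ell(\omega^*)=X_{-i}^\ell(M|i)=Y_i^\ell(\omega).$$
This is the largest of the sets $R_{-i}^\ell(\omega')$. By monotonicity, the condition is equivalent to $s\notin R_i^{\ell+1}(\omega)$.

(c) For $M$ and its subhistories, membership in $\Phi_j$ is equivalent to (i) in every model. ∎

The uniform distribution on a product set is a product distribution. So, in the payoff models, the same sets $X$ result when the rule is "best reply to some independent belief" or "best reply to some correlated belief". The procedure therefore also computes both forms of rationalizability.

## 5. When the original theorem holds

Work in the original model. Let $\overline H$ be the closure of $H$ under nonempty intersections. For $A\in\overline H$ with $|A|\ge2$, the procedure of [1] runs the iteration of Corollary 2 but holds every outsider at $Z_k=S_k$. Call its limit $T_A$. Using global dominance, as [1] does for its main theorem, the outcome is
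$$\mathcal G(H,M)_i=\rho_i\Big(\theta_i,\prod_{j\ne i}F_{ij}\Big),\qquad F_{ij}=S_j\cap\bigcap_{\{i,j\}\subseteq A\in\overline H}(T_A)_j.$$
The definition in [1] also removes the strategies of $i$ deleted within $i$'s groups. This is redundant, since they are dominated on a superset of $\prod_jF_{ij}$.

Call $H$ *linear* if distinct members share at most one player. *Full communication* means that every player sends all their true atoms to all their groups.

**Theorem 4.** Always $R_i\subseteq\mathcal G(H,M)_i$. Moreover:

(a) Statement (W) holds for all games and histories on $H$ if and only if $H$ is linear.

(b) It holds for all games under full communication if and only if the inclusion-maximal members of $H$ form a linear hypergraph.

The counterexamples are *switch games*. Each player $j$ has two strategies $a,b$ and a monotone Boolean function $f_j$ of variables $z_k$, $k\ne j$, which is true when all variables are true. Strategy $b$ pays $0$. Against $y$, strategy $a$ pays $1$ if $f_j$ is true under $z_k=[y_k=a]$, and $-1$ otherwise.

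Since $a$ is strictly best against the all-$a$ profile, it is never deleted. If every $Z_k$ contains $a$, then $b$ is dominated on $Z_{-j}$ exactly when $f_j$ is true under $z_k=[b\notin Z_k]$. Unspecified functions $f_j$ below are constantly true.

*Proof.* By Theorem 3, (W) says that $R_i=\mathcal G(H,M)_i$. Corollary 2 and monotonicity give, for $i,j\in A$,
$$X_j(M_{\{i,j\}})\subseteq X_j(M_A)\subseteq(T_A)_j.$$
This proves the inclusion.

(a) Suppose $H$ is linear. By (4), $X_k(\varnothing)=S_k$ for all $k$. If no group contains both $i$ and $j$, then $X_j(M_{\{i,j\}})=S_j=F_{ij}$. Otherwise exactly one $B\in H$ contains both. Then $M_{\{i,j\}}=M_B$, and $M_{B\cup\{k\}}=\varnothing$ for $k\notin B$. Corollary 2 gives $X(M_B)=T_B$, so again $X_j(M_{\{i,j\}})=F_{ij}$.

If $H$ is not linear, choose $B,C\in H$, distinct $i,j\in B\cap C$, and $k\in C\setminus B$. Take $f_j=z_k$ and $f_i=z_j$. Let $k$ send all true atoms to $C$, and let $j$ send all true atoms to $B$. Corollary 2 gives in turn
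$$b\notin X_k(M_{\{i,j,k\}}),\qquad b\notin X_j(M_{\{i,j\}}),\qquad R_i=\{a\}.$$
For $T_A$ to delete $j$'s strategy $b$, we would need both $A\subseteq B$ and $k\in A$. This is impossible, so $\mathcal G(H,M)_i=\{a,b\}$.

(b) Under full communication, $M_A$ contains all true atoms of $j$ if $A\cup\{j\}$ lies in a member of $H$, and none otherwise. Removing nonmaximal groups therefore leaves $R$ and each $T_A$ unchanged, and can only enlarge $\mathcal G$. Sufficiency follows from (a) and the inclusion.

For necessity, let distinct maximal groups $B,C$ share distinct players $i,j$. Take $f_i=z_j$, and let $f_j$ be the conjunction of the $z_k$ over $k\in(B\cup C)\setminus\{i,j\}$. Each such triple $\{i,j,k\}$ lies in a group, so $R_i=\{a\}$ as before. But $T_A$ with $i,j\in A$ can delete $j$'s strategy $b$ only if $A\supseteq B\cup C$. No member of $\overline H$ does so. ∎

Thus (W) fails for $H=\{\{1,2\},\{1,2,3\}\}$. The gap in [1] is in the lemma relating $T^\ell_{A,M}$ to common knowledge of $\mathrm{dom}^\ell$. Its last step replaces a disjunction over $A\setminus\{i\}$ by one over $N\setminus\{i\}$.

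**Remark.** The text and proof of [1] leave outsiders unchanged. Its displayed operator could instead be read as deleting outsiders' strategies using all of $M_A$. Statement (W) fails on that reading too. Take full communication on $\{\{1,2,3\},\{1,2,4\}\}$, with $f_4=z_3$ and $f_1=z_4$. The group $\{1,2\}$ would delete $b$ for players $3$, $4$ and $1$ in turn. But no message reaches both $3$ and $4$, and Corollary 2 gives $b\in R_1$.

## 6. Complexity of direct messages and forwarding

The *elimination problem* takes rational payoff tables, $H$, a truthful history $M$ and a strategy $s\in S_i$. It asks whether $s\notin R_i$ at the corresponding state.

**Theorem 5.** In each standard model:

(a) With direct messages, the problem is in P.

(b) With forwarding, it is in P for two players. In general it is PSPACE-complete, even for three players and payoffs in $\{0,1\}$.

(c) For switch games specified by functions $f_j$ of at most two variables, with $H$ listed and full communication implicit, it is PSPACE-complete.

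In case (c), the procedure of [1] takes polynomial time. So no correction of it can retain that cost unless P = PSPACE.

### Upper bounds

Each test in (2) is polynomial by Theorem 3. For (a), a player with one strategy needs no recursive call. If $n'$ players have at least two strategies, only $2^{n'}\le|S|$ groups need be considered, each for at most $L$ rounds.

In general, evaluate (2) depth first. Its depth is at most $L$, and each level stores one subhistory and one tuple of strategy sets. This takes polynomial space. With two players each level makes just one recursive call, so the time is polynomial.

For (c), store $A$ in place of $M_A$. For $j\in A$, the recursion reads
$$b\notin X_j^{\ell+1}(M_A)\iff A\text{ lies in a member of }H\text{ and }f_j\text{ holds under }z_k=[b\notin X_k^\ell(M_{A\cup\{k\}})].\tag{5}$$

For the lower bounds we reduce from the truth of $Q_1\xi_1\cdots Q_m\xi_m\,\psi$. This is PSPACE-complete for $\psi$ in conjunctive normal form [10], and hence, by complementation, for disjunctive normal form.

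### Lower bound in (c)

Let $\psi$ be in disjunctive normal form. The players are $q_1,\dots,q_{m+1}$ and $x_{k,v}$ for $k\le m$ and $v\in\{0,1\}$. Their functions are as follows.

- Player $q_k$, $k\le m$, takes the disjunction of the variables of $x_{k,0},x_{k,1}$ if $Q_k=\exists$, and their conjunction otherwise.
- Player $x_{k,v}$ copies the variable of $q_{k+1}$.
- Player $q_{m+1}$ has the constant function true.

Each term of $\psi$ contributes one group to $H$. It contains all players except those $x_{k,v}$ for which $\xi_k=v$ falsifies a literal of the term.

Unfold (5) from $q_1$. A branch corresponds to an assignment $\alpha$ and ends with the set of all $q_k$ and all $x_{k,\alpha_k}$. This set lies in a member of $H$ exactly when $\alpha$ satisfies $\psi$. At an inner node, the condition on $A$ is automatic whenever $f_j$ holds, since a larger set has then already met it. So the recursion evaluates the quantified formula, and $b\notin R_{q_1}$ exactly when that formula is true.

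### Lower bound in (b)

Let $\psi$ be in conjunctive normal form, with no variable repeated within a clause. By adding unused variables, assume that there are between $1$ and $m$ clauses. Let $N=\{1,2,3\}$, and let $H$ consist of $N$ and the three pairs. Define words of players
$$\beta_0=132,\qquad\beta_1=123,\qquad w(\alpha)=\beta_{\alpha_1}\cdots\beta_{\alpha_k}\quad(\alpha\in\{0,1\}^k).$$

*The game.* Form a directed graph with nodes $q_1,\dots,q_{m+1}$ and paths
$$q_k\to g_{k,v}\to h_{k,v}\to q_{k+1}\qquad(k\le m,\ v\in\{0,1\}).$$
Player 1 owns every $q_k$, and the owners of $q_k,g_{k,v},h_{k,v}$ spell $\beta_v$. The set $S_j$ consists of the nodes owned by $j$ and one extra strategy $a_j$.

For a node $g$ of player $j$, let $W_g\subseteq S_{-j}$ consist of the profiles containing a successor of $g$. There is one exception: if $Q_k=\exists$, then $W_{q_k}$ contains only the profile made of both successors. These successors have different owners. Note that $W_g$ is empty only for $g=q_{m+1}$.

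Strategy $a_j$ always pays $1$. Node $g$ pays $1$ on $W_g$ and $0$ elsewhere. Thus $g$ is dominated on $Y$, in either sense, exactly when $Y\cap W_g=\varnothing$.

*Clause words.* Encode a clause by $c=\gamma_1\cdots\gamma_m$. Here $\gamma_k=\beta_v$ if the clause has a literal falsified by $\xi_k=v$, and $\gamma_k=12$ if $\xi_k$ does not occur in it.

Let $\alpha$ be a full assignment. Deleting the 3s from either $c$ or $w(\alpha)$ leaves $(12)^m$. An embedding of $c$ as a subsequence of $w(\alpha)$ must therefore match these $2m$ letters in order, and match each 3 within its own gap. Hence $c$ is a subsequence of $w(\alpha)$ exactly when $\alpha$ falsifies the clause.

*The history.* For each node $g\ne q_{m+1}$, its owner $j$ sends to $N$ all atoms $a_j\succ_y g$ with $y\notin W_g$.

Assign a clause to each $y\in S_{-1}$ so that every clause is used. This is possible since $|S_{-1}|=(2m+1)^2$. If the clause of $y$ has word $c_1\cdots c_r$, add messages $\mu_1,\dots,\mu_r$ with audiences $A(\mu_t)=N\setminus\{c_t\}$. Message $\mu_r$ asserts $a_1\succ_y q_{m+1}$, and $\mu_t$ forwards $\mu_{t+1}$ for $t<r$. These messages are legal because $c_r\ne1$ and any two audiences intersect. Call the resulting history $M$.

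Suppose the remaining part of such a chain is $\mu_t,\dots,\mu_r$. The operation $|j$ removes nothing from it if $j\ne c_t$. If $j=c_t$, it removes exactly $\mu_t$, because consecutive letters of $c$ differ. So $\mu_r\notin M|w$ exactly when $c$ is a subsequence of $w$.

*Correctness.* If $\alpha$ satisfies $\psi$, then $M|w(\alpha)$ contains every atom $a_1\succ_y q_{m+1}$. Hence $q_{m+1}\notin X_1(M|w(\alpha))$. If $\alpha$ falsifies $\psi$, one of these atoms is missing. All announced atoms have the form $a_j\succ_y g$, so they entail no further pure atoms. By Theorem 3, every subhistory $M'$ of $M|w(\alpha)$ then has $\Phi_j(M',S_{-j})=S_j$ for all $j$, and nothing is ever deleted.

The public messages belong to every $M|w$. So for a node $g\ne q_{m+1}$ of player $j$,
$$g\notin X_j(M|w)\iff W_g\cap X_{-j}(M|wj)=\varnothing.$$
For an existential $q_k$, the right side says that some successor is deleted in $M|wj$. For the other nodes, it says that all successors are deleted there.

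By backward induction, for $\alpha\in\{0,1\}^{k-1}$ we have $q_k\notin X_1(M|w(\alpha))$ exactly when the remaining quantified formula is true under $\alpha$. Finally, Theorem 1 gives $q_1\notin R_1$ exactly when $W_{q_1}\cap X_{-1}(M|1)=\varnothing$, that is, exactly when the whole formula is true. ∎

## 7. Announcing eliminations

Return to the original model. After the direct messages, suppose the owners of the strategies in a set $E$ announce publicly and simultaneously that they have eliminated them. They give no reasons.

Following Plaza [11], we keep only the set $\Omega_E$ of states in which this announcement is true, meaning that $E\cap R_j(\omega)=\varnothing$ for all $j$. We then run (1) on $\Omega_E$. Call its stages $\widehat R^\ell$ and its outcome $\widehat R$.

**Theorem 6.** Given payoff tables, $H$, $M$, a truthful announcement $E$ and $s\in S_i$, deciding whether $s\notin\widehat R_i$ is EXPTIME-complete, even for three players. Three-player games with $O(m)$ strategies can require $2^{\Omega(m)}$ rounds.

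In particular, this problem has no polynomial-time algorithm, and the round bound of Theorem 1 does not extend to it.

*Proof.* There are polynomially many atoms and possible direct messages, and hence at most exponentially many states. Running (1) explicitly before and after the announcement takes exponential time.

**The machine.** By [12], some alternating Turing machine using polynomial space decides an EXPTIME-complete language. Fix one. Write its configurations as strings in $\Gamma^m$, with the state recorded in the scanned cell. We may assume that every configuration has two successors, possibly equal, and that halting configurations are their own successors.

For $a,b\in\{0,1\}$, let $f_{ab}(c)$ be successor $a$ of an existential configuration $c$, and successor $b$ of any other. Its $k$-th symbol is determined by $a,b,k$ and the *window* of cells $k-1,k,k+1$, omitting cells out of range. Extend this local rule arbitrarily to windows that occur in no configuration.

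Put $\mathrm{Win}_0=\varnothing$. Let $c\in\mathrm{Win}_{\ell+1}$ if $c$ is accepting, or if some $a$ satisfies $f_{ab}(c)\in\mathrm{Win}_\ell$ for both $b$. The machine accepts exactly when its initial configuration $c^0$ belongs to some $\mathrm{Win}_\ell$. We identify a configuration $c$ with the subset $\{(k,c_k):k\le m\}$ of $I=\{1,\dots,m\}\times\Gamma$.

**Gates and tests.** Let $N=\{0,1,2\}$ and $H=\{\{0,1\},\{0,2\},N\}$. For $j\in\{1,2\}$ put $j'=3-j$. Player 0's private messages to each of the other players will store a configuration.

We specify strategies called *gates*. Each has a list of *tests*, which are sets of opponents' profiles. The payoffs will make a gate dominated on $Y$ exactly when $Y$ misses one of its tests.

| Gate | Owner | Tests |
|---|---|---|
| $x_e$, for $e\in I$ | $0$ | the single test $\varnothing$ |
| $r_e^j$, for $e\in I$ | $j$ | $\{y:y_0=x_e\}$ |
| $n_k^j$, for $k\le m$ | $j$ | $\{y:y_0=x_{(k,v)}\}$, for each $v\in\Gamma$ |
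| $t_{ab}^j$ | $0$ | $\{y:y_1\in V\text{ or }y_2\in V\}$, for each $(j,a,b)$-violation $V$ |
| $w^j$ | $j$ | $\{y:y_{j'}=w^{j'},\ y_0\in\{t_{a0}^j,t_{a1}^j\}\}$, for each $a$ |

A *$(j,a,b)$-violation* is a set of one of two kinds:

- a singleton $\{r_{(k,v)}^j\}$ in which $v$ records an accepting state;
- the gates $r_e^j$ describing the contents of one window around a cell $k$, together with one gate $r_{(k,v)}^{j'}$, where $v$ is not the symbol that $f_{ab}$ prescribes for that window.

**Payoffs.** Besides their gates, give each player two strategies $+$ and $-$, and a strategy $d_{g,W}$ for each own gate $g$ and each test $W$ of $g$. Partition the player's strategies into blocks: $\{+\}$, $\{-\}$, and each gate together with its strategies $d_{g,W}$.

Choose a ranking $\kappa^+$ by distinct positive integers in which each block is consecutive and each gate is lowest in its block. Obtain $\kappa^-$ by reversing the order of the blocks and the order of the $d_{g,W}$ within each block. Then $t$ is above $s$ in both rankings exactly when $(t,s)$ has the form $(d_{g,W},g)$.

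Let $y^+$ and $y^-$ be the profiles in which both opponents play $+$ and $-$, respectively. They belong to no test. At $y^-$ use the payoffs $\kappa^-$. At every other $y$ use $\kappa^+$, except that $d_{g,W}$ pays $0$ when $y\in W$. There are $O(m)$ strategies, so the tables have polynomial size.

Let $p_e$ be the atom $d_{x_e,\varnothing}\succ_{y^+}x_e$. Let $M^0$ send to $N$ every true atom of this game except the $p_e$. From now on consider only states whose public messages are exactly $M^0$. This set of states is closed under every $\sim_i$.

In such a state, let $Y$ contain $y^+$ and $y^-$. The public atoms exclude every domination on $Y$ other than that of $g$ by some $d_{g,W}$. By induction, all non-gates survive every round, and $y^\pm$ always remain possible. The public atoms also give the following facts, both before and after any announcement.

- A gate other than the $x_e$ is dominated on $Y$ exactly when $Y$ misses one of its tests.
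- The gate $x_e$ is dominated exactly when $p_e\in\theta_0$.

**The announcement.** Let $I_j(\omega)$ be the set of $e$ for which $p_e$ has been sent to $\{0,j\}$. If $e\in I_j(\omega)$, then $x_e$ is eliminated in every state that $j$ considers possible.

If $e\notin I_j(\omega)$, construct $\omega'$ as follows. Remove $p_e$ from $\theta_0$ if it is present. Keep the messages that $j$ receives. Replace the messages to $\{0,j'\}$ by the $p_{e'}$ with $e'\in I_j(\omega)$. Removing $p_e$ preserves transitivity, because at $y^+$ every third strategy is publicly ranked above both compared strategies or below both. Thus $\omega'$ is a state, and
$$\omega'\sim_j\omega,\qquad p_e\notin\theta'_0,\qquad I_1(\omega')=I_2(\omega')=I_j(\omega).\tag{6}$$

It follows that, before the announcement, $j$ can exclude $x_e$ exactly when $e\in I_j(\omega)$. Hence $n_k^j$ is eliminated exactly when $I_j(\omega)$ contains a symbol for cell $k$.

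Let $E$ consist of all the $n_k^j$. Among the states under consideration, $\Omega_E$ consists of those in which both $I_1$ and $I_2$ contain a symbol for every cell. If $\omega\in\Omega_E$, the state in (6) also belongs to $\Omega_E$. Therefore
$$r_e^j\notin\widehat R_j(\omega)\iff e\in I_j(\omega).$$
Say that a violation *occurs* at $\omega$ if each of its members $r_e^h$ has $e\in I_h(\omega)$. Player 0 receives all messages, so
$$t_{ab}^j\in\widehat R_0(\omega)\iff\text{no $(j,a,b)$-violation occurs at }\omega.\tag{7}$$

**Claim 1.** If $\omega\in\Omega_E$, $c\subseteq I_j(\omega)$ and $c\in\mathrm{Win}_\ell$, then $w^j\notin\widehat R_j(\omega)$.

Induct on $\ell$; the case $\ell=0$ is vacuous. Every $\omega'\sim_j\omega$ has the same set $I_j$. If $c$ is accepting, (7) eliminates all the $t_{ab}^j$ in every such $\omega'\in\Omega_E$. Both tests of $w^j$ are then missed.

Otherwise, choose $a$ with $f_{ab}(c)\in\mathrm{Win}_{\ell-1}$ for both $b$. Suppose $t_{ab}^j$ survives at such an $\omega'$. By (7), every symbol in $I_{j'}(\omega')$ agrees with $f_{ab}(c)$. Every cell has a symbol, so $I_{j'}(\omega')=f_{ab}(c)$. By induction, $w^{j'}$ is eliminated at $\omega'$. Thus test $a$ of $w^j$ is missed, which proves the claim.

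For configurations $c^1,c^2$, let $\omega(c^1,c^2)\in\Omega_E$ have the true preferences, the messages $M^0$, and the messages $(0,\{0,j\},p_e)$ for $j\in\{1,2\}$ and $e\in c^j$.

**Claim 2.** If $c^j\notin\mathrm{Win}_\ell$, then $w^j\in\widehat R_j^\ell(\omega(c^1,c^2))$.

The case $\ell=0$ is immediate. Suppose $c^j\notin\mathrm{Win}_{\ell+1}$. Then $c^j$ is not accepting, and for each $a$ there is a $b$ with $f_{ab}(c^j)\notin\mathrm{Win}_\ell$. Replace $c^{j'}$ by $f_{ab}(c^j)$. Player $j$ cannot distinguish the resulting state from the original one. In it, $t_{ab}^j$ survives by (7), and $w^{j'}$ survives $\ell$ rounds by induction. Both tests of $w^j$ are therefore met, which proves the claim.

By the two claims, $w^1$ is eliminated at $\omega(c^0,c^0)$ exactly when the machine accepts. This proves EXPTIME-hardness.

Finally, apply the construction to a deterministic machine that runs a binary counter and accepts after $2^{\Omega(m)}$ steps. By Claim 1, $w^1$ is eventually eliminated. By Claim 2, this takes $2^{\Omega(m)}$ rounds. ∎
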